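\documentclass[final]{elsarticle}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\rx}{\mathsf{x}}
\newcommand{\rz}{\mathsf{z}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\begin{frontmatter}

\title{LIEB'S THEOREM FOR HYPERBOLIC POLYNOMIALS, \\ CHERNOFF BOUNDS, AND A COUNTEREXAMPLE \\ TO THE HYPERBOLIC SPENCER CONJECTURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the matrix Chernoff, Khintchine and Bernstein inequalities, with the same constants, to the eigenvalues of an arbitrary hyperbolic polynomial. The first two are proved for the sum of the $k$ largest eigenvalues, by means of a tangent form of Huang's concavity theorem for $k$-traces. We then show that the worst-case discrepancy of $n$ vectors of norm at most one, for a hyperbolic polynomial of degree $d\geq2$, has order $\sqrt{n\min\{n,\ln d\}}$. This disproves the hyperbolic Spencer conjecture of Song and Zhang. We also prove that relative entropy is jointly convex on every hyperbolicity cone, which gives Lieb's concavity theorem in this setting.
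\end{abstract}

\begin{keyword}
hyperbolic polynomials, Lieb's theorem, $k$-trace, exterior algebra, Chernoff bounds, discrepancy.
\end{keyword}

\end{frontmatter}

\section{Introduction}

Hyperbolic polynomials arose in partial differential equations \cite{Gar} and are now standard tools in convex optimization \cite{Gul,Ren} and combinatorics \cite{Bra18}. A hyperbolic polynomial $h$ of degree $d$ assigns $d$ real eigenvalues to each vector, just as the determinant does to each Hermitian matrix. Many matrix inequalities hold for these eigenvalues \cite{BGLS,Gur}, and on any three-dimensional subspace containing the direction of hyperbolicity they are the eigenvalues of a symmetric pencil \cite{HV,LPR}. In higher dimensions there is no such reduction. Br\"and\'en \cite{Bra11} found a hyperbolic polynomial no power of which has a definite determinantal representation, and a hyperbolicity cone that is not spectrahedral has recently been announced \cite{OAI}. Inequalities that involve many vectors therefore need their own proofs.

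Concentration inequalities are of this kind. For matrices, Tropp \cite{Tropp} derived them from the theorem of Lieb \cite{Lieb} that $A\mapsto\Tr\exp(H+\ln A)$ is concave on positive definite matrices. Huang \cite{Huang} proved the concavity of
\begin{equation}\label{eq:huang}
A\longmapsto\big(\Tr_k[\exp(H+\ln A)]\big)^{1/k},
\end{equation}
where $\Tr_k$ is the $k$th elementary symmetric polynomial of the eigenvalues, that is, the trace on the $k$th exterior power. He used it to extend Tropp's estimates to the sum of the $k$ largest eigenvalues.

Song and Zhang \cite{SZ} took up the problem of extending the matrix Chernoff bounds to hyperbolic polynomials, a problem whose interest they credit to Renegar. Their estimates measure each summand separately. For random vectors $\rx_i$ in the hyperbolicity cone they use the parameters $\sum_i\E\lambda_{\max}(\rx_i)$ and $\sum_i\E\lambda_{\min}(\rx_i)$, whereas the matrix theorem uses the extreme eigenvalues of $\sum_i\E\rx_i$. For series with random signs they use $\sum_i\|x_i\|^2$, whereas the matrix theorem uses $\|\sum_ix_i^2\|$. In both cases the difference can be a factor of $d$ or more. They also proposed the \emph{hyperbolic Spencer conjecture}: if $\|x_1\|,\dots,\|x_n\|\leq1$, then there are signs with
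\begin{equation}\label{eq:conj}
\Big\|\sum_{i=1}^n\varepsilon_ix_i\Big\|=O(\sqrt n).
\end{equation}
The conjecture has to be read with $d=O(n)$, since diagonal matrices violate \eqref{eq:conj} when $d=2^n$. It contains Spencer's theorem \cite{Spe} and the matrix Spencer conjecture (see \cite{BJM}) as special cases.

We settle both questions. The Chernoff bounds hold with the matrix parameters and constants, and \eqref{eq:conj} is false, even when $d$ tends to infinity arbitrarily slowly with $n$.

Our bounds for sums of $k$ eigenvalues use the concavity theorem of \cite{Huang}. Tropp's argument cannot be repeated directly, because $\ln\E\exp(\rx)$ has no meaning for a hyperbolic polynomial. However, the tangent inequality of \eqref{eq:huang} at $A=I$ leads to an inequality that involves only two vectors and is linear in one of them. The first feature lets us transfer it to any hyperbolic polynomial, and the second lets us take expectations. In the counterexample, a sum of eigenvalues of Lorentz forms is a single eigenvalue of another hyperbolic polynomial. The proofs are short once the quoted theorems are granted.

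\subsection*{Outline}
Section \ref{sec:main} fixes notation and states the results. Section \ref{sec:prep} collects facts on hyperbolic polynomials, exterior powers and trace functions. Section \ref{sec:lieb} proves the two hyperbolic forms of Lieb's theorem. Section \ref{sec:random} derives the concentration inequalities and compares them with earlier work. Section \ref{sec:disc} treats discrepancy.

\section{Notations and main results}\label{sec:main}

\subsection{General conventions}

Let $V$ be a finite-dimensional real vector space. A homogeneous polynomial $h$ of degree $d\geq1$ on $V$, normalized by $h(\be)=1$, is \emph{hyperbolic} with respect to $\be\in V$ if for every $x\in V$
\[
h(t\be-x)=\prod_{i=1}^d\big(t-\lambda_i(x)\big)\quad\text{with real }\lambda_1(x)\geq\dots\geq\lambda_d(x).
\]
We write $\Lambda_+=\{x:\lambda_d(x)\geq0\}$ for the hyperbolicity cone, $\Lambda_{++}=\{x:\lambda_d(x)>0\}$ for its interior, and $x\preceq y$ if $y-x\in\Lambda_+$. We put $\|x\|=\max_i|\lambda_i(x)|$ and $\Tr\, x=\sum_i\lambda_i(x)$. The trace is linear, since $-\Tr\,x$ is the coefficient of $t^{d-1}$ above.

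For $1\leq k\leq d$, let $S_k(x)$ and $s_k(x)$ be the sums of the $k$ largest and the $k$ smallest eigenvalues, and define
\begin{equation}\label{eq:Psi}
\Psi_k(x)=\Big(\sum_{|J|=k}\exp\sum_{i\in J}\lambda_i(x)\Big)^{1/k},\qquad B_k=\binom dk .
\end{equation}
The same symbols are used for Hermitian matrices, which are the case $h=\det$, $\be=I$. There $\Psi_k(X)=(\Tr_k[e^X])^{1/k}$. Derivatives at $y$ in the direction $x$ are written $\Psi_k'(y)[x]$ and $\Psi_k''(y)[x,x]$. Random vectors are assumed integrable.

\subsection{Main results}

The following inequality takes the place of Lieb's theorem in the Laplace transform method.

\begin{thm}\label{thm:lieb}
(\textbf{Hyperbolic Lieb Inequality}) Let $1\leq k\leq d$, $R>0$, $\theta\in\R$, and $g(\theta)=(e^{\theta R}-1)/R$. If $0\preceq x\preceq R\be$, then for all $y\in V$
\begin{equation}\label{eq:tangent}
\Psi_k(y+\theta x)\leq\Psi_k(y)+g(\theta)\,\Psi_k'(y)[x].
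\end{equation}
Consequently, every random vector with $0\preceq\rx\preceq R\be$ satisfies
\begin{equation}\label{eq:onestep}
\E\,\Psi_k(y+\theta\rx)\leq\Psi_k\big(y+g(\theta)\E\rx\big).
\end{equation}
\end{thm}

\begin{thm}\label{thm:chernoff}
(\textbf{Chernoff Bounds}) Let $\rx_1,\dots,\rx_n$ be independent, with $0\preceq\rx_i\preceq R\be$, and let $\rz=\sum_i\rx_i$. Fix $1\leq k\leq d$, and numbers $\mu\geq S_k(\E\rz)$ and $0\leq\nu\leq s_k(\E\rz)$. Then for all $\tau>0$,
\[
\E S_k(\rz)\leq\frac{e^\tau-1}{\tau}\,\mu+\frac R\tau\ln B_k,\qquad
\E s_k(\rz)\geq\frac{1-e^{-\tau}}{\tau}\,\nu-\frac R\tau\ln B_k .
\]
Moreover,
\begin{align*}
\Prob\{S_k(\rz)\geq(1+\delta)\mu\}&\leq B_k^{1/k}\left(\frac{e^\delta}{(1+\delta)^{1+\delta}}\right)^{\mu/(kR)},&&\delta\geq0,\\
\Prob\{s_k(\rz)\leq(1-\delta)\nu\}&\leq B_k^{1/k}\left(\frac{e^{-\delta}}{(1-\delta)^{1-\delta}}\right)^{\nu/(kR)},&&0\leq\delta<1.
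\end{align*}
\end{thm}

For $h=\det$ these are exactly the bounds of Tropp ($k=1$) and Huang (all $k$).

To treat random series we need a substitute for the matrix variance, since $x^2$ is not defined. For $x_1,\dots,x_n\in V$ we set
\begin{equation}\label{eq:sigma}
\sigma_k^2=k\,\sup_{y\in V}\ \frac{\sum_{i=1}^n\Psi_k''(y)[x_i,x_i]}{\Psi_k(y)} .
\end{equation}
This quantity depends only on $h$, $\be$ and the vectors. Lemma \ref{lem:variance} gives the following bounds.
\begin{itemize}
\item In all cases, $\sigma_k^2\leq k\sum_i\|x_i\|^2$.
\item If $x_i\in\Lambda_+$, then $\sigma_k^2\leq S_k(\sum_i\|x_i\|x_i)$.
\item If $-u_i\preceq x_i\preceq u_i$, then $\sigma_k^2\leq2S_k(\sum_i\|u_i\|u_i)$.
\item If $h=\det$, then $\sigma_k^2\leq S_k(\sum_ix_i^2)$.
\end{itemize}

\begin{thm}\label{thm:series}
(\textbf{Random Series}) Let $\rz=\sum_i\xi_ix_i$, where the $\xi_i$ are independent and are either all standard normal or all uniform signs. Put $c=1$ if they are normal or $k=1$, and $c=\pi/2$ otherwise. Then for $t>0$,
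\[
\E S_k(\rz)\leq\sqrt{2c\,\sigma_k^2\ln B_k},\qquad
\Prob\{S_k(\rz)\geq t\}\leq B_k^{1/k}\exp\Big(-\frac{t^2}{2ck\sigma_k^2}\Big).
\]
For the norm we have
\begin{equation}\label{eq:norm}
\Prob\{\|\rz\|\geq t\}\leq2d\exp\Big(-\frac{t^2}{2\sigma_1^2}\Big),\qquad \E\|\rz\|\leq\sigma_1\sqrt{2\ln2d},
\end{equation}
and
\begin{equation}\label{eq:twosided}
\sigma_1^2\leq\E\|\rz\|^2\leq2(1+\ln2d)\,\sigma_1^2 .
\end{equation}
\end{thm}

By \eqref{eq:twosided}, $\sigma_1$ determines the size of the series up to a factor of order $\sqrt{\ln d}$, as the matrix variance does in the noncommutative Khintchine inequality. A Bernstein inequality is given in Theorem \ref{thm:bernstein}.

In the worst case, no choice of signs improves on random signs by more than a constant factor. Let $\Delta(n,d)$ be the supremum of $\min_{\varepsilon\in\{\pm1\}^n}\|\sum_i\varepsilon_ix_i\|$ over all hyperbolic polynomials of degree $d$ and all vectors with $\|x_i\|\leq1$.

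\begin{thm}\label{thm:disc}
(\textbf{Hyperbolic Discrepancy}) Let $n\geq1$, $d\geq2$, and $m=\min\{n,\lfloor\log_2d\rfloor\}$. Then
\[
\sqrt{nm/2}\ \leq\ \Delta(n,d)\ \leq\ \min\big\{n,\sqrt{2n\ln2d}\big\}\ \leq\ 2.1\sqrt{nm}.
\]
If $m$ divides $n$, then $\Delta(n,d)\geq\sqrt{nm}$. In particular, $\Delta(n,n)\geq\sqrt{n\log_2n}$ for infinitely many $n$, and the hyperbolic Spencer conjecture is false.
\end{thm}

Finally, the concavity theorem itself also extends, although the estimates above do not need it. For $x,a\in\Lambda_{++}$ and a linear functional $\ell$ on $V$, define
\begin{gather*}
F(x)=\sum_{i=1}^d\big(\lambda_i(x)\ln\lambda_i(x)-\lambda_i(x)\big),\qquad
F^*(\ell)=\sup_{x\in\Lambda_{++}}\{\ell(x)-F(x)\},\\
\cD(x\,\|\,a)=F(x)-F(a)-F'(a)[x-a].
\end{gather*}
For matrices, $F'(A)=\ln A$, $F^*(H)=\Tr\,e^H$, and $\cD$ is the quantum relative entropy.

\begin{thm}\label{thm:concave}
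(\textbf{Lieb's Theorem on Hyperbolicity Cones}) The function $\cD$ is jointly convex on $\Lambda_{++}\times\Lambda_{++}$. If $\Lambda_+$ contains no line, then for every linear functional $\ell$ the function
\[
a\longmapsto F^*\big(\ell+F'(a)\big)
\]
is finite and concave on $\Lambda_{++}$.
\end{thm}

For example, $\Tr_k$ is itself hyperbolic on Hermitian matrices. For $k$ less than the matrix size, its cone contains indefinite matrices, and Theorem \ref{thm:concave} gives a jointly convex relative entropy on that larger cone.

\section{Preparations}\label{sec:prep}

\subsection{Matrix models for two vectors}

We use the Helton--Vinnikov theorem \cite{HV} in the form conjectured by Lax and deduced in \cite{LPR}. It is applied to the ternary polynomial $(t,\alpha,\beta)\mapsto h(t\be-\alpha y-\beta x)$.

\begin{thm}\label{thm:HV}
For any $y,x\in V$ there are real symmetric $d\times d$ matrices $Y,X$ such that, for all $\alpha,\beta,\gamma\in\R$, the vector $\alpha y+\beta x+\gamma\be$ and the matrix $\alpha Y+\beta X+\gamma I$ have the same eigenvalues.
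\end{thm}

We call $(Y,X)$ a \emph{model} of $(y,x)$. The use of models to transfer matrix inequalities goes back to Gurvits \cite{Gur}, and they are also the main tool of \cite{SZ}. Two consequences will be needed. First, $0\preceq x\preceq y$ implies $\|x\|\leq\|y\|$. Second, if $\varphi$ is a symmetric convex function on $\R^d$, then $\varphi(\lambda(\cdot))$ is convex on $V$, because this holds for matrices \cite{Davis} and convexity is tested on two vectors at a time. This second fact is due to \cite{BGLS}. In particular, $\Psi_k$, $S_k$, $\|\cdot\|$ and
\[
N(x)=\sum_{i=1}^d\max\{-\lambda_i(x),0\}
\]
are convex.

\subsection{Exterior algebra}

For a Hermitian $d\times d$ matrix $X$, let $X^{[k]}$ act on the $k$th exterior power by
\[
X^{[k]}(v_1\wedge\dots\wedge v_k)=\sum_{j=1}^kv_1\wedge\dots\wedge Xv_j\wedge\dots\wedge v_k .
\]
It depends linearly on $X$, and its eigenvalues are the sums $\sum_{i\in J}\lambda_i(X)$ with $|J|=k$. Hence $\Psi_k(Y)^k=\Tr\exp Y^{[k]}$, and
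\begin{equation}\label{eq:deriv}
\Psi_k'(Y)[X]=\frac{\Psi_k(Y)}{k}\cdot\frac{\Tr\big[X^{[k]}\exp Y^{[k]}\big]}{\Tr\exp Y^{[k]}} .
\end{equation}

\begin{lemma}\label{lem:basic}
The function $\Psi_k$ is real analytic on $V$, and $F$ is real analytic on $\Lambda_{++}$. For all $x,y\in V$,
\begin{gather}
e^{S_k(y)/k}\leq\Psi_k(y)\leq B_k^{1/k}e^{S_k(y)/k},\label{eq:sandwich}\\
s_k(x)\Psi_k(y)\leq k\,\Psi_k'(y)[x]\leq S_k(x)\Psi_k(y).\label{eq:gradient}
\end{gather}
In particular, $\Psi_k'(y)[\be]=\Psi_k(y)$, and $\Psi_k'(y)$ is nonnegative on $\Lambda_+$.
\end{lemma}

\begin{proof}
If $f$ is holomorphic near the eigenvalues of $x$, then
\[
\sum_if(\lambda_i(x))=\frac1{2\pi \mathrm i}\oint f(z)\,\frac{\partial_zh(z\be-x)}{h(z\be-x)}\,dz .
\]
The contour can be kept fixed as $x$ varies locally, so the sum is analytic in $x$. This covers $F$ and the sums $\sum_ie^{j\lambda_i(x)}$. By Newton's identities, the positive function $\Psi_k^k$ is a polynomial in the latter sums.

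For \eqref{eq:sandwich}, compare the sum in \eqref{eq:Psi} with its largest term. For \eqref{eq:gradient}, take a model of $(y,x)$. The last fraction in \eqref{eq:deriv} is an average of the eigenvalues of $X^{[k]}$, which lie in $[s_k(x),S_k(x)]$.
\end{proof}

\subsection{Three theorems on trace functions}

All matrices below are Hermitian of size $d$.

\begin{thm}[Huang \cite{Huang}]\label{thm:huang}
For every $Y$ and $1\leq k\leq d$, the function $A\mapsto\Psi_k(Y+\ln A)$ is concave on positive definite matrices.
\end{thm}

\begin{thm}[Stahl \cite{Stahl}]\label{thm:stahl}
For every $Y,X$ there is a positive measure $\omega$ on $[\lambda_d(X),\lambda_1(X)]$ such that $\Tr\exp(Y+sX)=\int e^{su}\,d\omega(u)$ for all $s\in\R$.
\end{thm}

Stahl's theorem is usually stated for $\Tr\exp(Y-sB)$ with $B\succeq0$ and $s\geq0$. The form above follows by taking $B=\lambda_1(X)I-X$ and continuing analytically in $s$.

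\begin{thm}[Frenkel \cite{Fre}]\label{thm:frenkel}
For positive definite $X,A$,
\[
\Tr[X\ln X-X\ln A-X+A]=\int_{\R}\frac{N\big((1-t)X+tA\big)}{|t|\,(t-1)^2}\,dt .
\]
\end{thm}

\section{Proof of the hyperbolic Lieb theorems}\label{sec:lieb}

We first extract the two consequences of Theorem \ref{thm:huang} that we need.

\begin{lemma}\label{lem:matrix}
For Hermitian matrices $Y,X$,
\begin{align}
\Psi_k(Y+X)&\leq\Psi_k(Y)+\Psi_k'(Y)[e^X-I],\label{eq:GT}\\
\Psi_k''(Y)[X,X]&\leq\Psi_k'(Y)[X^2].\label{eq:hess}
\end{align}
\end{lemma}

\begin{proof}
Let $G(A)=\Psi_k(Y+\ln A)$. The derivative of the logarithm at $I$ is the identity map, so $G'(I)=\Psi_k'(Y)$. Since $G$ is concave, $G(e^X)\leq G(I)+G'(I)[e^X-I]$, which is \eqref{eq:GT}. Now replace $X$ by $sX$ and expand in $s$. The terms of order zero and one agree, and the terms of order two give \eqref{eq:hess}.
\end{proof}

For $k=1$, \eqref{eq:GT} is the Golden--Thompson inequality, on which Ahlswede and Winter \cite{AW} based the first matrix Chernoff bound.

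\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:lieb}}]
Let $(Y,X)$ be a model of $(y,x)$, so that $0\preceq X\preceq RI$. By convexity, $e^{\theta u}-1\leq g(\theta)u$ for $u\in[0,R]$, and hence $e^{\theta X}-I\preceq g(\theta)X$. The functional $\Psi_k'(Y)$ is nonnegative on positive semidefinite matrices, so \eqref{eq:GT} gives
\[
\Psi_k(Y+\theta X)\leq\Psi_k(Y)+g(\theta)\Psi_k'(Y)[X].
\]
The functions $s\mapsto\Psi_k(Y+sX)$ and $s\mapsto\Psi_k(y+sx)$ coincide. The last display is therefore \eqref{eq:tangent}.

The model depends on $x$, but it no longer appears in \eqref{eq:tangent}, whose right side is an affine function of $x\in V$. We may thus take expectations:
\[
\E\Psi_k(y+\theta\rx)\leq\Psi_k(y)+\Psi_k'(y)\big[g(\theta)\E\rx\big]\leq\Psi_k\big(y+g(\theta)\E\rx\big).
\]
The second step holds because the convex function $\Psi_k$ lies above its tangent plane at $y$.
\end{proof}

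Say that $v\in V$ \emph{dominates the square} of $x$ if $\Psi_k''(y)[x,x]\leq\Psi_k'(y)[v]$ for all $y\in V$ and all $k$.

\begin{lemma}\label{lem:variance}
The square of $x$ is dominated by
\begin{itemize}
\item[(i)] $\|x\|^2\be$, in all cases;
\item[(ii)] $\|x\|x$, if $x\in\Lambda_+$;
\item[(iii)] $2\|u\|u$, if $-u\preceq x\preceq u$;
\item[(iv)] $x^2$, if $h=\det$.
\end{itemize}
If $v_i$ dominates the square of $x_i$ for each $i$, then $\sigma_k^2\leq S_k(\sum_iv_i)$.
\end{lemma}

\begin{proof}
Part (iv) is \eqref{eq:hess}. For (i) and (ii), apply \eqref{eq:hess} in a model of $(y,x)$, and use $X^2\preceq\|x\|^2I$ or $X^2\preceq\|x\|X$. The resulting inequalities involve only $y$, $x$ and $\be$, so they hold in $V$.

For (iii), put $p=(u+x)/2$ and $q=(u-x)/2$. Then $0\preceq p,q\preceq u$, so $\|p\|,\|q\|\leq\|u\|$. The form $\Psi_k''(y)$ is positive semidefinite and $x=p-q$. By (ii),
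\[
\Psi_k''(y)[x,x]\leq2\Psi_k''(y)[p,p]+2\Psi_k''(y)[q,q]\leq2\|u\|\,\Psi_k'(y)[p+q],
\]
and $p+q=u$. The last assertion follows from \eqref{eq:gradient} applied to $\sum_iv_i$.
\end{proof}

Joint convexity of $\cD$ is a statement about four vectors, so no single model can prove it. Frenkel \cite{Fre} observed that his formula implies joint convexity for matrices. The point here is that the formula is a statement about two vectors.

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:concave}}]
Let $(A,X)$ be a model of $(a,x)$, where $a,x\in\Lambda_{++}$. Both matrices are positive definite, and $F(a+s(x-a))=F(A+s(X-A))$ for $s$ near $[0,1]$. Hence
\[
\cD(x\,\|\,a)=\Tr[X\ln X-X\ln A-X+A].
\]
Also $N((1-t)x+ta)=N((1-t)X+tA)$ for every real $t$. Theorem \ref{thm:frenkel} now gives
\[
\cD(x\,\|\,a)=\int_{\R}\frac{N\big((1-t)x+ta\big)}{|t|\,(t-1)^2}\,dt .
\]
Since $N$ is convex on $V$, the integrand is jointly convex in $(x,a)$ for each $t$. So is $\cD$.

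For the second claim we follow Tropp \cite{TroppJC}. Differentiating $F(sa)$ at $s=1$ gives $F'(a)[a]=F(a)+\Tr\,a$. Therefore
\[
F^*\big(\ell+F'(a)\big)=\sup_{x\in\Lambda_{++}}\big\{\ell(x)+\Tr\,a-\cD(x\,\|\,a)\big\}.
\]
The expression in braces is jointly concave, so its supremum over $x$ is concave in $a$.

It remains to check finiteness. If $\Lambda_+$ contains no line, then $\Tr\,x>0$ for every nonzero $x\in\Lambda_+$. By compactness, any linear functional is at most $C\,\Tr\,x$ on $\Lambda_+$, for some constant $C$. With $r=\Tr\,x$, Jensen's inequality gives $F(x)\geq r\ln(r/d)-r$. Thus $F^*$ is finite everywhere.
\end{proof}

\section{Application to a sum of random vectors}\label{sec:random}

We use the Laplace transform method in the form given in \cite{Tropp,Huang}.

\begin{lemma}\label{lem:laplace}
If a random vector $\mathsf w$ satisfies $\E\Psi_k(\mathsf w)\leq B_k^{1/k}e^{b/k}$, then for all $t\in\R$
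\[
\E S_k(\mathsf w)\leq b+\ln B_k,\qquad\Prob\{S_k(\mathsf w)\geq t\}\leq B_k^{1/k}e^{(b-t)/k}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:sandwich}, $\E e^{S_k(\mathsf w)/k}\leq B_k^{1/k}e^{b/k}$. Apply Jensen's and Markov's inequalities.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:chernoff}}]
Condition on all summands except $\rx_j$, and apply \eqref{eq:onestep} with
\[
y=\theta\sum_{i<j}\rx_i+g(\theta)\sum_{i>j}\E\rx_i .
\]
Doing this for $j=n,n-1,\dots,1$ and then using \eqref{eq:sandwich}, we obtain
\[
\E\Psi_k(\theta\rz)\leq\Psi_k\big(g(\theta)\E\rz\big)\leq B_k^{1/k}\exp\Big(\frac1kS_k\big(g(\theta)\E\rz\big)\Big).
\]

If $\theta>0$, then $g(\theta)>0$, and Lemma \ref{lem:laplace} applies to $\mathsf w=\theta\rz$ with $b=g(\theta)\mu$. The choice $\theta=\tau/R$ gives the bound on $\E S_k(\rz)$. The choice $\theta=\ln(1+\delta)/R$ and $t=\theta(1+\delta)\mu$ gives the upper tail.

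If $\theta<0$, then $g(\theta)<0$. In this case $S_k(\theta\rz)=\theta s_k(\rz)$ and $S_k(g(\theta)\E\rz)=g(\theta)s_k(\E\rz)\leq g(\theta)\nu$, so the lemma applies with $b=g(\theta)\nu$. The choice $\theta=-\tau/R$ gives the bound on $\E s_k(\rz)$. The choice $\theta=\ln(1-\delta)/R$ and $t=\theta(1-\delta)\nu$ gives the lower tail. For $\delta=0$ both tail bounds are trivial.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:series}}]
We claim that for all real $\theta$,
\begin{equation}\label{eq:mgf}
\E\Psi_k(\theta\rz)\leq B_k^{1/k}\exp\Big(\frac{c\,\theta^2\sigma_k^2}{2k}\Big).
\end{equation}

Suppose first that the $\xi_i$ are normal, and let $u(s)=\E\Psi_k(\sqrt s\,\theta\rz)$ for $s\in[0,1]$. By Lemmas \ref{lem:basic} and \ref{lem:variance}(i), $\Psi_k$ and its first two derivatives in the directions $x_i$ grow at most exponentially. So $u$ is continuous, and for $s>0$ Gaussian integration by parts gives
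\[
u'(s)=\frac{\theta^2}2\,\E\sum_i\Psi_k''(\sqrt s\,\theta\rz)[x_i,x_i]\leq\frac{\theta^2\sigma_k^2}{2k}\,u(s).
\]
Since $u(0)=B_k^{1/k}$, this proves \eqref{eq:mgf} with $c=1$.

Now let the $\xi_i$ be signs, realized as the signs of independent standard normal variables $\gamma_i$. Then $\xi_i=\sqrt{\pi/2}\,\E[\gamma_i\mid\xi]$. Convexity of $\Psi_k$ and the normal case give \eqref{eq:mgf} with $c=\pi/2$.

For $k=1$ this loss can be avoided. Fix $y$ and $i$, and apply Theorem \ref{thm:stahl} in a model of $(y,x_i)$. We get
\[
\E\Psi_1(y+\theta\xi_ix_i)=\int\cosh(\theta u)\,d\omega(u)\leq\int e^{\theta^2u^2/2}\,d\omega(u)=\E\Psi_1(y+\theta\gamma_ix_i).
\]
Replacing the signs by normal variables one at a time proves \eqref{eq:mgf} with $c=1$.

The bounds on $S_k(\rz)$ follow from \eqref{eq:mgf} and Lemma \ref{lem:laplace} by optimizing over $\theta>0$. For the norm, $e^{\theta\|\rz\|}\leq\Psi_1(\theta\rz)+\Psi_1(-\theta\rz)$ gives $\E e^{\theta\|\rz\|}\leq2d\,e^{\theta^2\sigma_1^2/2}$, and \eqref{eq:norm} follows in the same way. Integrating the tail bound,
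\[
\E\|\rz\|^2\leq\int_0^\infty\min\big\{1,\,2d\,e^{-r/(2\sigma_1^2)}\big\}\,dr=2(1+\ln2d)\,\sigma_1^2 .
\]
Finally, by bilinearity and Lemma \ref{lem:variance}(i), for every $y$
\[
\sum_i\Psi_1''(y)[x_i,x_i]=\E\,\Psi_1''(y)[\rz,\rz]\leq\E\|\rz\|^2\,\Psi_1(y).
\]
This is the lower bound in \eqref{eq:twosided}.
\end{proof}

The same scheme handles centered summands with arbitrary distributions.

\begin{thm}\label{thm:bernstein}
(\textbf{Bernstein Inequality}) Let $\rx_1,\dots,\rx_n$ be independent and square integrable, with $\E\rx_i=0$ and $\lambda_1(\rx_i)\leq R$, where $R>0$. Let $v_i\in V$ satisfy $\E\,\Psi_1''(y)[\rx_i,\rx_i]\leq\Psi_1'(y)[v_i]$ for all $y$, and let $\sigma>0$ satisfy $\sigma^2\geq\lambda_1(\sum_iv_i)$. Then for $t>0$,
\[
\Prob\Big\{\lambda_1\Big(\sum_i\rx_i\Big)\geq t\Big\}\leq d\exp\Big(-\frac{t^2}{2\sigma^2+2Rt/3}\Big).
\]
\end{thm}

Lemma \ref{lem:variance} supplies admissible $v_i$. For matrices one may take $v_i=\E\rx_i^2$, which is Tropp's inequality.

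\begin{proof}
Let $\theta>0$ and $\kappa=(e^{\theta R}-1-\theta R)/R^2$, so that $e^{\theta u}\leq1+\theta u+\kappa u^2$ for $u\leq R$. If $\lambda_1(x)\leq R$, integrate this inequality against the measure of Theorem \ref{thm:stahl} for a model of $(y,x)$. The result is
\[
\Psi_1(y+\theta x)\leq\Psi_1(y)+\theta\Psi_1'(y)[x]+\kappa\Psi_1''(y)[x,x].
\]
Taking expectations and using convexity,
\[
\E\Psi_1(y+\theta\rx_i)\leq\Psi_1(y)+\kappa\Psi_1'(y)[v_i]\leq\Psi_1(y+\kappa v_i).
\]
Iterating as before gives $\E\Psi_1(\theta\sum_i\rx_i)\leq d\,e^{\kappa\sigma^2}$. For $\theta R<3$ we have $\kappa\leq\theta^2/(2-2\theta R/3)$. Apply Lemma \ref{lem:laplace} with $\theta=t/(\sigma^2+Rt/3)$.
\end{proof}

We now compare these results with \cite{SZ}. Since $\lambda_1$ is convex and $\lambda_d$ is concave, the parameters $\mu=\sum_i\E\lambda_1(\rx_i)$ and $\nu=\sum_i\E\lambda_d(\rx_i)$ are admissible in Theorem \ref{thm:chernoff} with $k=1$. So that theorem contains their bound for vectors in the cone.

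The improvement matters in sampling. Let $x_1,\dots,x_M\in\Lambda_+$ have positive traces and sum $\be$. Choose $j$ with probability $\Tr\,x_j/d$, and set $\rx=d\,x_j/\Tr\,x_j$. Then $\E\rx=\be$ and $0\preceq\rx\preceq d\be$. For $0<\delta<1$, Theorem \ref{thm:chernoff} shows that the average of $n$ independent copies lies between $(1-\delta)\be$ and $(1+\delta)\be$ with probability at least $1-2d\,e^{-\delta^2n/(3d)}$. If $d\geq2$ and each $x_j$ has only one nonzero eigenvalue, the parameters of \cite{SZ} are $nd$ and $0$, and give no information.

For series with random signs, the bound in \cite{SZ} has order $(\ln(r+1)\sum_i\|x_i\|^2)^{1/2}$, where $r$ bounds the number of nonzero eigenvalues of each $x_i$. Its logarithm is smaller than ours when $r\ll d$, so neither bound contains the other. Our gain is in the variance. For the coordinate vectors and $h(z)=z_1\cdots z_d$, an example raised in \cite{SZ}, their bound has order $\sqrt d$ and ours has order $\sqrt{\ln d}$.

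\section{Application to discrepancy}\label{sec:disc}

We begin with one way to view the counterexample. Split $x\in\R^n$ into $m$ blocks, with Euclidean lengths $r_1(x),\dots,r_m(x)$. The product of Lorentz forms $\prod_j(t^2-r_j(x)^2)$ is hyperbolic of degree $2m$, whatever the size of the blocks. At $t=0$ its eigenvalues are $\pm r_j(x)$, and the sum of the $m$ largest is $\sum_jr_j(x)$. This sum is large at every sign vector. On the $m$th exterior power it becomes the largest eigenvalue, and we need only the factor of the resulting characteristic polynomial that uses one eigenvalue from each block. Products of this form are familiar as the defining polynomials of multifocal ellipses \cite{NPS}.

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:disc}}]
The bound $\Delta(n,d)\leq n$ is the triangle inequality. If $\|x_i\|\leq1$, then $\sigma_1^2\leq n$, and \eqref{eq:norm} shows that some choice of signs has norm at most $\sqrt{2n\ln2d}$. If $m=n$, the first bound equals $\sqrt{nm}$. Otherwise $m=\lfloor\log_2d\rfloor\geq1$, so $\ln2d\leq(m+2)\ln2\leq3m\ln2$, and $\sqrt{6\ln2}<2.1$. This proves the upper bounds.

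For the lower bound, partition $\{1,\dots,n\}$ into blocks $J_1,\dots,J_m$, each of size at least $\lfloor n/m\rfloor\geq1$. On $V=\R\times\R^n$ put $\be=(1,0)$, $r_j(x)=(\sum_{i\in J_j}x(i)^2)^{1/2}$, and
\begin{equation}\label{eq:example}
h(t,x)=t^{\,d-2^m}\prod_{\eta\in\{\pm1\}^m}\Big(t-\sum_{j=1}^m\eta_jr_j(x)\Big).
\end{equation}
Viewed as a polynomial in $t,r_1,\dots,r_m$, the product is unchanged when any one $r_j$ changes sign. It is therefore a polynomial in $t,r_1^2,\dots,r_m^2$. Hence $h$ is a homogeneous polynomial of degree $d$ in $(t,x)$, with $h(\be)=1$. For instance, $m=2$ and $d=4$ give $h=(t^2-r_1^2-r_2^2)^2-4r_1^2r_2^2$.

The eigenvalues of $(t,x)$ are the numbers $t+\sum_j\eta_jr_j(x)$, together with $d-2^m$ copies of $t$. They are real, so $h$ is hyperbolic with respect to $\be$, and
\[
\|(0,x)\|=\sum_{j=1}^mr_j(x).
\]
Let $x_i=(0,b_i)$, where $b_1,\dots,b_n$ is the standard basis of $\R^n$. Then $\|x_i\|=1$, while for every $\varepsilon\in\{\pm1\}^n$
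\[
\Big\|\sum_{i=1}^n\varepsilon_ix_i\Big\|=\sum_{j=1}^m\sqrt{|J_j|}\ \geq\ m\sqrt{\lfloor n/m\rfloor}\ \geq\ \sqrt{nm/2}.
\]
If $m$ divides $n$, the blocks have equal size and the sum is $\sqrt{nm}$. Taking $m$ to be a power of two and $n=d=2^m$ gives $\sqrt{n\log_2n}$.
\end{proof}

The example does not bear on the matrix Spencer conjecture. A Lorentz form has degree two in any number of variables, but a matrix representation of it must grow with the number of variables. The example does show that any proof of the matrix statement must use more than hyperbolicity of the determinant. It also shows that the factor $\sqrt{\ln d}$ in \eqref{eq:norm} is necessary.

We have not determined the leading constant. As $d\to\infty$ and $n/\ln d\to\infty$, our bounds place $\Delta(n,d)/\sqrt{n\ln d}$ between $1/\sqrt{\ln2}-o(1)$ and $\sqrt2+o(1)$. We do not know whether the value $\sqrt2$, which comes from random signs, is attained.

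\end{document}
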